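\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large \bf Integers not of the form $p+2^k$}
\vskip 5pt
{\Large \bf which have no small covering set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\centerline{\bf Abstract}
\vskip 5pt\noindent
We show that a positive proportion of the odd integers $n$ are not of the form $p+2^k$ even though no set of fewer than $n^{1/4-\varepsilon}$ primes covers the sequence $n-2^k$, and that the odd integers not of this form cannot be approximated in density by periodic sets. We also obtain Sierpi\'nski numbers and Fibonacci-like sequences of composite numbers with no small covering set.

\section{Introduction}

Let $\mathcal U$ be the set of positive odd integers which cannot be written as $p+2^k$ with $p$ a prime and $k$ a positive integer. In 1934, N.~P.~Romanoff \cite{romanoff} proved that a positive proportion of the odd integers lie outside $\mathcal U$. In 1950, P.~Erd\H{o}s \cite{erd50} introduced covering systems in order to prove that $\mathcal U$ contains an infinite arithmetic progression. His construction raises the following question.
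\vskip 5pt
\centerline{\parbox[t]{11cm}{\textit{Do congruences account for almost all of the elements of $\mathcal U$?}}}
\vskip 8pt\noindent
We use the following terminology to discuss it.

\begin{definition}
A covering set for a sequence of integers $u_1,u_2,\ldots$ is a finite set $\mathcal S$ of primes such that each $u_k$ is divisible by some prime in $\mathcal S$.
\end{definition}

\noindent
For example, $\{3,5,7,13,17,241\}$ is a covering set for $509203-2^k$. If $n$ belongs to an infinite arithmetic progression in $\mathcal U$ with common difference $m$, then the primes dividing $m$ form a covering set for $n-2^k$. Indeed, if $\gcd(n-2^k,m)=1$ for some $k$, then Dirichlet's theorem places a number $p+2^k$ in the progression.

Erd\H{o}s \cite{erd95} (see \cite[Problem 16]{bloom}) conjectured that $\mathcal U$ is the union of one arithmetic progression and a set of density $0$. In 2023, Y.-G.~Chen \cite{chen} disproved this, and he showed further that no finite number of progressions will do. His argument starts from any finite list of progressions and produces one more. It leaves open whether longer and longer lists exhaust $\mathcal U$ in density. Chen asked whether a positive proportion of the integers belong to $\mathcal U$ but to no infinite progression in $\mathcal U$, and he conjectured that $n-2^k$ has no covering set for a positive proportion of $n$.

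Our main results are the following.

\begin{theorem}\label{thmmain}
For each $\varepsilon>0$, there is a $c>0$ such that, for all sufficiently large $x$, at least $cx$ integers $n\le x$ belong to $\mathcal U$ and have the property that $n-2^k$ has no covering set with fewer than $x^{1/4-\varepsilon}$ elements.
\end{theorem}

\begin{theorem}\label{thmperiodic}
There is an absolute constant $c>0$ such that, if $\mathcal B$ is the set of positive integers in any finite union of residue classes, then the symmetric difference of $\mathcal U$ and $\mathcal B$ has lower asymptotic density at least $c$.
\end{theorem}

Theorem~\ref{thmperiodic} answers the displayed question in the negative, in the sense that finite lists of progressions cannot even approximate $\mathcal U$. In particular, the lower density of $\mathcal U$ is strictly larger than the supremum of the densities of the finite unions of progressions it contains. Theorem~\ref{thmmain} falls short of Chen's question as he stated it, since it does not exclude very large covering sets. What it shows is that, for a positive proportion of $n$, we have $n\in\mathcal U$ and any infinite progression in $\mathcal U$ through $n$ has common difference exceeding $\exp(n^{1/4-\varepsilon})$.

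The Chinese Remainder Theorem allows one to control an integer $n\le x$ only modulo the primes up to about $\log x$. To go further, we let the exponent $k$ run over a complete period, which may be far larger than $x$, and for each $k$ we sieve the variable $n$. A second moment argument in the manner of Romanoff then shows that, for many $n$, the primes up to $x^{1/2-\varepsilon}$ leave many exponents uncovered. For almost all $n$, the larger primes can cover these exponents only if a great many of them are used.

The same argument bears on two other problems of Erd\H{o}s. A positive odd integer $n$ is called a Sierpi\'nski number if $n\cdot 2^k+1$ is composite for every $k\ge 1$. In 1960, W.~Sierpi\'nski \cite{sierpinski} produced such numbers from a covering set, and it is an open problem whether all of them arise in this way \cite[Problem 1113]{bloom}. In 1995, A.~S.~Izotov \cite{izotov} gave examples in which some of the exponents are handled by an algebraic factorization. In 2008, M.~Filaseta, C.~Finch and M.~Kozek \cite{FFK} presented numerical evidence that examples of this kind need not have a covering set. For Izotov's construction, we prove the following.

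\begin{theorem}\label{thmsierp}
There are $c>0$ and $\delta>0$ such that, for all sufficiently large $x$, there are at least $cx^{1/4}$ Sierpi\'nski numbers $n\le x$ for which $n\cdot 2^k+1$ has no covering set with fewer than $x^{\delta}$ elements.
\end{theorem}

In 1964, R.~L.~Graham \cite{graham} used a covering set to find relatively prime $u_1$ and $u_2$ for which the recursion
\begin{equation}\label{rec}
u_{k+2}=u_{k+1}+u_k
\end{equation}
yields only composite numbers. Erd\H{o}s and Graham \cite{EG} (see \cite[Problem 276]{bloom}) asked whether this can happen without a covering set. In 2014, D.~Ismailescu and J.~Son \cite{IS} constructed a candidate, again supported by computations. Using their factorization of alternate terms, we obtain the next result.

\begin{theorem}\label{thmfib}
There are $c>0$ and $\delta>0$ such that, for all sufficiently large $x$, there are at least $cx^{1/2}$ pairs of relatively prime positive integers $u_1,u_2\le x$ for which the sequence given by \eqref{rec} has only composite terms and has no covering set with fewer than $x^{\delta}$ elements.
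\end{theorem}

We are not able to remove the restriction on the size of the covering set from Theorems~\ref{thmmain}, \ref{thmsierp} and \ref{thmfib} unconditionally. The obstacle is the number $N(m)$ of primes modulo which $2$ has order $m$. For example, it is not known that $\sum_j N(2^j)/2^j$ converges, and if it diverges, then there are covering sets consisting of arbitrarily large prime factors of Fermat numbers. One expects $N(m)$ to be at most a power of $\log m$. A much weaker bound gives complete answers to Chen's question and conjecture and to the problem on Sierpi\'nski numbers.

\begin{theorem}\label{thmcond}
Suppose that $N(m)\ll\exp\big(\tfrac12\sqrt{\log m}\,\big)$. Then the $n\in\mathcal U$ for which $n-2^k$ has no covering set have positive lower density, and there are infinitely many Sierpi\'nski numbers $n$ for which $n\cdot2^k+1$ has no covering set.
\end{theorem}

\noindent
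It would be of interest to prove either conclusion without the hypothesis.

\section{Setting up the argument}

We begin with the sieve estimates that we need. The upper bound below is a case of \cite[Theorem 2.2]{HR}. The lower bound follows from the fundamental lemma \cite[Theorem 2.5]{HR} and, for the value of $\beta_1$, from the linear sieve \cite[Theorem 11.13]{FI}. Both bounds are trivial if $\rho(p)=p$ for some $p$.

\begin{lemma}\label{lemsieve}
Let $\kappa\in\mathbb Z^+$ and $2\le z\le T$. For each prime $p\le z$, fix $\rho(p)\le\kappa$ residue classes modulo $p$. Let $Z$ be the number of positive integers $t\le T$ lying in none of these classes, and set $V=\prod_{p\le z}(1-\rho(p)/p)$. Then $Z\ll_\kappa TV$. Furthermore, there is a $\beta_\kappa\in(0,1/2]$, with $\beta_1=1/2$, such that if $z=T^\beta$ with $0<\beta<\beta_\kappa$ and $T$ is sufficiently large in terms of $\kappa$ and $\beta$, then $Z\gg_{\kappa,\beta}TV$.
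\end{lemma}

Throughout this section, $E_m$ denotes either $2^m-1$ for all $m\ge1$ or the Fibonacci number $F_m$ for all $m\ge 1$. For a prime $p$, assumed odd in the first case, let $e(p)$ be the least $m\ge1$ with $p\mid E_m$. Since $1\le E_m<2^m$, the number $E_m$ has fewer than $m$ prime factors. Hence,
\begin{equation}\label{feworders}
\#\{p: e(p)\le y\}\le y^2 \qquad\text{for every } y\ge 1.
\end{equation}

In each application, we will have a family of integer sequences $u_1(t),u_2(t),\ldots$ depending on $t\in\mathbb Z^+$. We will also have a finite set $\mathcal P_0$ of primes with $2\in\mathcal P_0$, a positive integer $\kappa$, and a set $\mathcal K$ consisting of the positive integers in a nonempty finite union of residue classes. The density of $\mathcal K$ is denoted by $\eta$. These data are to satisfy property ($*$), by which we mean the following three conditions.

\begin{itemize}
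\item[(i)] If $p\in\mathcal P_0$ and $k\in\mathcal K$, then $p\nmid u_k(t)$ for every $t$.
\item[(ii)] If $p\notin\mathcal P_0$ and $t\in\mathbb Z^+$, then the set of $k$ with $p\mid u_k(t)$ either is empty or consists of the positive integers in one residue class modulo $e(p)$.
\item[(iii)] If $p\notin\mathcal P_0$ and $k\in\mathcal K$, then the $t$ with $p\mid u_k(t)$ make up $\rho_k(p)$ residue classes modulo $p$, where $\rho_k(p)\le\min\{\kappa,p-1\}$.
\end{itemize}

\noindent
As an illustration, the family $u_k(t)=1+2t-2^k$ has property ($*$) with $E_m=2^m-1$, $\mathcal P_0=\{2\}$, $\kappa=1$ and $\mathcal K=\mathbb Z^+$. In general, $\mathcal P_0$ will hold the primes of a partial covering, and $\mathcal K$ will consist of exponents that this partial covering misses.

Assume ($*$), and let $\mathcal P$ be a finite set of primes disjoint from $\mathcal P_0$. Set $I_k(t)=1$ if no prime in $\mathcal P$ divides $u_k(t)$, and set $I_k(t)=0$ otherwise. For $k,l\in\mathcal K$, let $\rho_{k,l}(p)$ be the number of classes $t$ modulo $p$ with $p\mid u_k(t)u_l(t)$. The mean values of $I_k(t)$ and $I_k(t)I_l(t)$, as $t$ varies, are
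\[
V_k=\prod_{p\in\mathcal P}\Big(1-\frac{\rho_k(p)}{p}\Big)>0
\qquad\text{and}\qquad
V_{k,l}=\prod_{p\in\mathcal P}\Big(1-\frac{\rho_{k,l}(p)}{p}\Big).
\]
Let $Q$ be a period of $\mathcal K$ which is divisible by $e(p)$ for each $p\in\mathcal P$, and put $\mathcal K_Q=\mathcal K\cap[1,Q]$, so that $|\mathcal K_Q|=\eta Q$. We measure the part of $\mathcal K$ left uncovered by $\mathcal P$ with the function
\begin{equation}\label{defW}
W(t)=\frac{1}{\eta Q}\sum_{k\in\mathcal K_Q}\frac{I_k(t)}{V_k}.
\end{equation}
It has mean value $1$, and its mean square is the expression bounded in the next lemma. The convergence argument in the proof is the classical one for Romanoff's series, due to Erd\H{o}s and P.~Tur\'an.

\begin{lemma}\label{lemsecond}
There is a constant $C_\kappa$, depending only on $\kappa$, such that
\[
\frac{1}{(\eta Q)^2}\sum_{k,l\in\mathcal K_Q}\frac{V_{k,l}}{V_kV_l}\le C_\kappa\,\eta^{-1/2}.
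\]
\end{lemma}

\begin{proof}
Consider the factor that a prime $p\in\mathcal P$ contributes to $V_{k,l}/(V_kV_l)$. If $e(p)\nmid(k-l)$, then (ii) gives $\rho_{k,l}(p)=\rho_k(p)+\rho_l(p)$, and the factor is at most $1$. If $e(p)\mid(k-l)$, then (ii) gives $\rho_{k,l}(p)=\rho_k(p)=\rho_l(p)$. Since (iii) implies $\rho_k(p)/p\le\kappa/(\kappa+1)$, the factor in this case is
\[
1+\frac{\rho_k(p)}{p-\rho_k(p)}\le 1+\frac{\kappa(\kappa+1)}{p}\le\Big(1+\frac Bp\Big)^{1/2}
\]
for some $B$ depending only on $\kappa$. Thus, $V_{k,l}/(V_kV_l)\le g(k-l)^{1/2}$, where
\[
g(m)=\prod_{\substack{p\in\mathcal P\\ e(p)\mid m}}\Big(1+\frac Bp\Big).
\]

Let $d$ run over the squarefree integers composed of primes in $\mathcal P$. Write $\omega(d)$ for the number of prime factors of $d$ and $e(d)$ for the least common multiple of the $e(p)$ with $p\mid d$. Expanding the product, we obtain
\begin{equation}\label{meang}
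\frac1Q\sum_{m=1}^{Q}g(m)=\sum_d\frac{B^{\omega(d)}}{d\,e(d)}.
\end{equation}
For $y\ge 1$, we deduce from \eqref{feworders} and Mertens' theorem that
\[
\sum_{e(d)\le y}\frac{B^{\omega(d)}}{d}\le\prod_{e(p)\le y}\Big(1+\frac Bp\Big)\ll_\kappa(\log 2y)^B.
\]
The terms in \eqref{meang} with $2^j\le e(d)<2^{j+1}$ therefore contribute $O_\kappa\big((j+2)^B2^{-j}\big)$, and so \eqref{meang} is $O_\kappa(1)$. As $g$ has period $Q$, the Cauchy--Schwarz inequality now gives, for each $k$,
\[
\frac{1}{\eta Q}\sum_{l\in\mathcal K_Q}g(k-l)^{1/2}
\le\bigg(\frac{1}{\eta Q}\sum_{l=1}^{Q}g(k-l)\bigg)^{1/2}\ll_\kappa\eta^{-1/2}.
\]
Averaging over $k\in\mathcal K_Q$ completes the proof.
\end{proof}

The following lemma is the main step. For Theorem~\ref{thmmain}, it is important that the proportion obtained is of order $\eta^{1/2}$, with a constant that does not depend on the family.

\begin{lemma}\label{lemmain}
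Let $\kappa\in\mathbb Z^+$ and $0<\beta<\beta_\kappa$. There is a $c_0=c_0(\kappa,\beta)>0$ with the following property. If a family satisfies \textup{($*$)} and $T$ is sufficiently large in terms of the family and $\beta$, then for at least $c_0\eta^{1/2}T$ positive integers $t\le T$, every covering set for $u_1(t),u_2(t),\ldots$ has at least $T^{\beta/2}/(\log T)^{2\kappa+1}$ elements.
\end{lemma}

\begin{proof}
Set $z=T^\beta$, and take $\mathcal P$ to be the set of primes $p\le z$ not in $\mathcal P_0$. We apply the lower bound of Lemma~\ref{lemsieve} to each $I_k$. We apply the upper bound, with $2\kappa$ in place of $\kappa$, to each $I_kI_l$. Together with Lemma~\ref{lemsecond}, this gives
\[
\sum_{t\le T}W(t)\ge c_1T
\qquad\text{and}\qquad
\sum_{t\le T}W(t)^2\le c_2\,\eta^{-1/2}\,T.
\]
Here and below, the $c_j$ are positive and depend only on $\kappa$ and $\beta$. The $t$ with $W(t)\ge c_1/2$ contribute at least $c_1T/2$ to the first sum. By the Cauchy--Schwarz inequality, there are at least $2c_0\eta^{1/2}T$ such $t$, where $c_0=c_1^2/(8c_2)$.

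Put $\mathcal K(t)=\{k\in\mathcal K: I_k(t)=1\}$, which has period $Q$ by (ii). From (iii) and Mertens' theorem, $V_k\gg_\kappa(\log T)^{-\kappa}$ for every $k\in\mathcal K$. Hence, \eqref{defW} shows that whenever $W(t)\ge c_1/2$, the density of $\mathcal K(t)$ is at least
\[
\Delta=c_3\,\eta\,(\log T)^{-\kappa}.
\]

We turn to the primes $p>z$. Call such a prime \textit{active} for $t$ if it divides $u_k(t)$ for some $k\in\mathcal K$. By (i), an active prime is not in $\mathcal P_0$. Choose one $k\in\mathcal K$ from each residue class modulo $e(p)$ that meets $\mathcal K$. By (ii), the prime $p$ is active for $t$ precisely when it divides $u_k(t)$ for one of the chosen $k$. By (iii), these $t$ lie in at most $\kappa\,e(p)$ residue classes modulo $p$. Set $M=z^{1/2}/(\log T)^\kappa$, and let $R(t)$ be the sum of $1/e(p)$ over the primes $p$ which are active for $t$ and satisfy $e(p)\le M$. Then \eqref{feworders} implies
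\[
\sum_{t\le T}R(t)\le\sum_{\substack{p>z\\ e(p)\le M}}\kappa\Big(\frac Tp+1\Big)\le\frac{2\kappa M^2T}{z}=\frac{2\kappa T}{(\log T)^{2\kappa}}.
\]
It follows that $R(t)>\Delta/2$ for only $o(T)$ values of $t\le T$. So, for large $T$, at least $c_0\eta^{1/2}T$ values of $t\le T$ satisfy both $W(t)\ge c_1/2$ and $R(t)\le\Delta/2$.

Fix such a $t$, and suppose $\mathcal S$ is a covering set for $u_1(t),u_2(t),\ldots$. For $k\in\mathcal K(t)$, no prime in $\mathcal P_0\cup\mathcal P$ divides $u_k(t)$, so $u_k(t)$ is divisible by an active prime $p\in\mathcal S$. Each such prime accounts for a set of $k$ of density $1/e(p)$. Therefore,
\[
\Delta\le R(t)+\frac{|\mathcal S|}{M}\le\frac{\Delta}{2}+\frac{|\mathcal S|}{M}.
\]
We conclude that $|\mathcal S|\ge\Delta M/2$, and this exceeds $T^{\beta/2}/(\log T)^{2\kappa+1}$ when $T$ is large.
\end{proof}

\section{Completing the proofs}

It remains to supply the families to which the lemmas are applied. We take $E_m=2^m-1$, except in Subsection~\ref{subfib}, where $E_m=F_m$.

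\subsection{Primes plus powers of two.}\label{subpol}

We use a partial covering with prime moduli, a device from work of Erd\H{o}s \cite{erd79} and T.~Tao \cite{tao}. Let $\mathcal Q$ be a finite set of primes $q\equiv1\pmod 3$. For each $q\in\mathcal Q$, choose a prime $p_q$ dividing $2^q-1$. Then $e(p_q)=q$, so the $p_q$ are distinct and $p_q\equiv1\pmod{2q}$. Since $2q+1$ is a proper multiple of $3$, we have $p_q\ge4q+1$. Set
\[
A=2\prod_{q\in\mathcal Q}p_q
\qquad\text{and}\qquad
u_k(t)=1+At-2^k.
\]
Let $\mathcal P_0$ be the set of primes dividing $A$, and let $\mathcal K$ be the set of positive integers divisible by no $q\in\mathcal Q$. Each $u_k(t)$ is odd, and $p_q\mid u_k(t)$ if and only if $q\mid k$. Hence, (i) holds. Conditions (ii) and (iii) are clear, with $\rho_k(p)=1$, so we have ($*$) with $\kappa=1$.

The density $\eta=\prod_{q\in\mathcal Q}(1-1/q)$ can be made as small as we like, even if the primes in $\mathcal Q$ are required to exceed a given bound. Also,
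\[
\Big(1-\frac1{p_q}\Big)^{-1}\le1+\frac1{4q}\le\Big(1-\frac1q\Big)^{-1/4}.
\]
With $\varphi$ denoting Euler's function, we deduce that
\begin{equation}\label{lambda}
\lambda:=\frac{\eta A}{\varphi(A)\log2}\le\frac{2\eta^{3/4}}{\log 2}<3\eta^{3/4}.
\end{equation}
Let $r(n)$ be the number of $k\ge1$ for which $n-2^k$ is a (positive) prime.

\begin{lemma}\label{lemmean}
Fix $\mathcal Q$ and positive integers $m$ and $b$. Define $W$ by \eqref{defW}, with $\mathcal P$ the set of primes dividing $m$ but not $A$. As $T\to\infty$,
\[
\sum_{\substack{t\le T\\ t\equiv b\ (\mathrm{mod}\ m)}}r(1+At)=\big(\lambda W(b)+o(1)\big)\frac Tm.
\]
\end{lemma}

\begin{proof}
Here every $V_k$ equals $V=\prod_{p\in\mathcal P}(1-1/p)$, and $\varphi(Am)=m\varphi(A)V$. The $O(\log\log T)$ exponents $k$ with $T/\log T<2^k\le AT$ contribute $o(T)$ to the sum. For each smaller $k$, the numbers $u_k(t)$ with $t\equiv b\pmod m$ run through a residue class modulo $Am$. This class is reduced exactly when $k\in\mathcal K$ and $I_k(b)=1$. In that case, the prime number theorem for arithmetic progressions shows that $k$ contributes
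\[
(1+o(1))\frac{AT}{\varphi(Am)\log T},
\]
uniformly in $k$. Otherwise, $k$ contributes at most $1$. The number of $k$ of the first kind is $(\eta VW(b)+o(1))\log T/\log2$, and the result follows.
\end{proof}

Taking $m=1$, so that $W=1$, and using \eqref{lambda}, we see that for large $T$,
\begin{equation}\label{fewreps}
\#\{t\le T: 1+At\notin\mathcal U\}\le3\eta^{3/4}T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We may suppose $\varepsilon<1/4$. Set $\beta=1/2-\varepsilon$, and let $c_0=c_0(1,\beta)$ be as in Lemma~\ref{lemmain}. Fix $\mathcal Q$ so that $3\eta^{1/4}\le c_0/2$, and put $T=(x-1)/A$. By Lemma~\ref{lemmain} and \eqref{fewreps}, there are at least $c_0\eta^{1/2}T/2$ numbers $n=1+At\le x$ in $\mathcal U$ such that every covering set for $n-2^k$ has at least $T^{1/4-\varepsilon/2}/(\log T)^3$ elements. This quantity exceeds $x^{1/4-\varepsilon}$ for large $x$.
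\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmperiodic}]
With $C_1$ as in Lemma~\ref{lemsecond}, fix $\mathcal Q$ so that $C_1\eta^{1/4}\le1/16$. Then $\eta$, $A$ and $\lambda$ are absolute constants. Let $m$ be a period of $\mathcal B$, and let $\sigma$ be the proportion of $b\in\{1,\ldots,m\}$ with $1+Ab\notin\mathcal B$.

If $\sigma\ge4\eta^{3/4}$, then \eqref{fewreps} shows that at least $(\eta^{3/4}+o(1))T$ of the numbers $1+At$ with $t\le T$ are in $\mathcal U$ and not in $\mathcal B$. The theorem follows in this case.

Suppose now that $\sigma<4\eta^{3/4}$. The function $W$ of Lemma~\ref{lemmean} has period $m$ and mean value $1$, and its mean square is at most $C_1\eta^{-1/2}$. Hence,
\[
\frac1m\sum_{\substack{1\le b\le m\\ 1+Ab\notin\mathcal B}}W(b)\le\big(\sigma C_1\eta^{-1/2}\big)^{1/2}\le\frac12.
\]
Summing Lemma~\ref{lemmean} over the remaining $b$, we obtain
\[
\sum_{\substack{n\le AT+1\\ n\in\mathcal B}}r(n)\ge\Big(\frac\lambda2+o(1)\Big)T.
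\]
Romanoff \cite{romanoff} proved that $\sum_{n\le x}r(n)^2\ll x$. By the Cauchy--Schwarz inequality, for large $T$, the number of $n\le AT+1$ in $\mathcal B$ with $r(n)>0$ is $\gg\lambda^2T/A$, with an absolute implied constant. None of these $n$ is in $\mathcal U$, and the proof is complete.
\end{proof}

\subsection{Sierpi\'nski numbers.}\label{subsierp}

For Theorem~\ref{thmsierp}, we use the construction of Izotov \cite{izotov}. Set
\[
A=2\,(2^{64}-1)=2\cdot3\cdot5\cdot17\cdot257\cdot641\cdot65537\cdot6700417,
\]
and fix a positive integer $b$ satisfying
\[
b\equiv0\pmod5,\qquad b\equiv2^8\pmod{641},\qquad b\equiv1\pmod{A/3205}.
\]
Put $n=(b+At)^4$ and $u_k(t)=n\cdot2^k+1$. Note that $n$ is odd and that $n\equiv2^{32}\equiv-1\pmod{641}$. The primes $3$, $17$, $257$, $65537$, $6700417$ and $641$ divide $u_k(t)$ precisely when $k$ lies in the classes
\[
1\bmod 2,\quad 4\bmod 8,\quad 8\bmod 16,\quad 16\bmod 32,\quad 32\bmod 64,\quad 0\bmod 64,
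\]
respectively. The union of these classes is the set of $k\not\equiv2\pmod4$. For $k=4j+2$, we write $y=2^j(b+At)$ and have
\[
u_k(t)=4y^4+1=(2y^2+2y+1)(2y^2-2y+1).
\]
Since $u_k(t)>A$ and $y>1$, we see that $n$ is a Sierpi\'nski number for every $t\in\mathbb Z^+$.

Let $\mathcal P_0$ be the set of primes dividing $A$, and let $\mathcal K$ be the set of positive integers $k\equiv2\pmod4$. The primes $2$ and $5$ never divide $u_k(t)$, so (i) holds. Condition (ii) is clear. If $p\notin\mathcal P_0$, then $p\ge7$ and $u_k(t)$ is a polynomial in $t$ of degree $4$ modulo $p$. Thus, (iii) holds with $\kappa=4$. Theorem~\ref{thmsierp} follows from Lemma~\ref{lemmain} with $T=(x^{1/4}-b)/A$.

\subsection{Fibonacci-like sequences.}\label{subfib}

Suppose $y_0,y_1,\ldots$ is a sequence of integers satisfying $y_{s+2}=y_{s+1}+y_s$. Following Ismailescu and Son \cite{IS}, up to a shift of the index, we define
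\begin{equation}\label{defu}
u_{2s}=y_s(2y_{s+1}-y_s)\qquad\text{and}\qquad u_{2s+1}=y_s^2+y_{s+1}^2.
\end{equation}
Then $u_{2s}+u_{2s+1}=y_{s+1}(2y_s+y_{s+1})=u_{2s+2}$ and $u_{2s+1}+u_{2s+2}=y_{s+1}^2+y_{s+2}^2=u_{2s+3}$, so \eqref{rec} holds. If a prime $p$ divides $u_l$, then $u_k\equiv u_{l+1}F_{k-l}\pmod p$ for all $k$. Therefore, provided $p$ does not divide every term,
\begin{equation}\label{zeros}
p\mid u_k\quad\text{if and only if}\quad k\equiv l\pmod{e(p)}.
\end{equation}

The terms of even index factor. For the odd indices, we use the congruences in Table~\ref{tablecover}. Each of $h$, $i$ and $j$ runs over $\{1,\ldots,7\}$, and each congruence is specified by the residues of $k$ modulo the prime powers in its modulus. The prime $7$ is used to end the chains of prime powers, as in the work of P.~Nielsen \cite{nielsen}.

\begin{table}[!hbt]
\centering
\caption{Congruences covering the odd integers $k$}\label{tablecover}
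\vskip 5pt
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
row & modulus & mod $2^{h+1}$ & mod $3^i$ & mod $5^j$ & mod $7$ \\ \hline\hline
1 & $3^i$ & & $3^{i-1}$ & & \\ \hline
2 & $7\cdot3^i$ & & $0$ & & $i$ \\ \hline
3 & $5^j$ & & & $5^{j-1}$ & \\ \hline
4 & $7\cdot5^j$ & & & $0$ & $j$ \\ \hline
5 & $3^i5^j$ & & $2\cdot3^{i-1}$ & $2\cdot5^{j-1}$ & \\ \hline
6 & $2^{h+1}5^j$ & $1+2^h$ & & $3\cdot5^{j-1}$ & \\ \hline
7 & $7\cdot2^{h+1}5^j$ & $1$ & & $3\cdot5^{j-1}$ & $h$ \\ \hline
8 & $2^{h+1}3^i5^j$ & $1+2^h$ & $2\cdot3^{i-1}$ & $4\cdot5^{j-1}$ & \\ \hline
9 & $7\cdot2^{h+1}3^i5^j$ & $1$ & $2\cdot3^{i-1}$ & $4\cdot5^{j-1}$ & $h$ \\ \hline
\end{tabular}
\end{table}

To verify the table, let $k$ be odd. If $3^7\mid k$ or $5^7\mid k$, then row 2 or row 4 applies. Otherwise, let $3^{i-1}$ and $5^{j-1}$ be the exact powers of $3$ and $5$ dividing $k$. Unless row 1 applies, we have $k\equiv2\cdot3^{i-1}\pmod{3^i}$. Also, $k\equiv d\cdot5^{j-1}\pmod{5^j}$ for some $d\in\{1,2,3,4\}$. Rows 3 and 5 handle $d=1$ and $d=2$. For $d=3$ and $d=4$, rows 6 and 8 apply if $2^8\nmid(k-1)$, and rows 7 and 9 apply if $2^8\mid(k-1)$. On the other hand, an integer $k\equiv8\pmod{30}$ satisfies no congruence in the table. Rows 1 and 2 fail modulo $3$, rows 3 to 5 fail modulo $5$, and the other rows fail modulo $2$.

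The moduli in Table~\ref{tablecover} are distinct, and each is either odd or a multiple of $20$. R.~D.~Carmichael \cite{carmichael} showed that for every $m\notin\{1,2,6,12\}$, there is a prime $p$ with $e(p)=m$. We choose one such prime for each modulus $m$ in the table and let $\mathcal P_0$ be the set of chosen primes. Since $F_3=2$ and $F_5=5$, both $2$ and $5$ are in $\mathcal P_0$.

We claim that $-1$ is a square modulo each $p\in\mathcal P_0$. If $e(p)=2s+1$ is odd, this follows from $F_{2s+1}=F_s^2+F_{s+1}^2$ and $\gcd(F_s,F_{s+1})=1$. Suppose instead that $20\mid e(p)$, so that $p\ne5$. Recall that $e(p)$ divides $p-1$ if $p\equiv\pm1\pmod5$ and divides $p+1$ if $p\equiv\pm2\pmod5$. The second case is incompatible with $5\mid e(p)$. Hence, $p\equiv1\pmod{20}$, and the claim follows.

Fix $p\in\mathcal P_0$, and let $2s+1$ be a positive odd integer satisfying the congruence associated with $p$. Choose $v$ with $v^2\equiv-1\pmod p$. Replacing $v$ by $-v$ if necessary, we may suppose $2v\not\equiv1\pmod p$. Running the recursion backward, we find a nonzero vector $\mathbf w_p$ modulo $p$ such that $(y_0,y_1)\equiv\mathbf w_p$ implies $(y_s,y_{s+1})\equiv(1,v)$. If $(y_0,y_1)$ is any nonzero multiple of $\mathbf w_p$ modulo $p$, then \eqref{defu} gives $p\mid u_{2s+1}$ and $p\nmid u_{2s}$. By \eqref{zeros}, $p$ then divides $u_k$ precisely when $k$ satisfies the congruence associated with $p$.

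Let $A$ be the product of the primes in $\mathcal P_0$, and let $a$ be the product of those for which the first coordinate of $\mathbf w_p$ is $0$. By the Chinese Remainder Theorem, there is a $b\in\mathbb Z^+$ such that $(a,b)$ is a nonzero multiple of $\mathbf w_p$ modulo each $p\in\mathcal P_0$. We define $u_k(t)$ by \eqref{defu} with
\[
y_0=a\qquad\text{and}\qquad y_1=b+At,
\]
and we let $\mathcal K$ be the set of positive integers $k\equiv8\pmod{30}$. Then (i) holds. For odd $k$, the term $u_k(t)$ exceeds $A$ and has a prime factor in $\mathcal P_0$. For even $k\ge2$, both factors in \eqref{defu} exceed $1$. So $u_k(t)$ is composite for every $k\ge1$.

Now let $p\notin\mathcal P_0$, so that $p\nmid10aA$. If $p$ divided both $u_0(t)$ and $u_1(t)$, we would have $a\equiv2y_1$ and then $5y_1^2\equiv0\pmod p$, which forces $p\mid a$. Thus, $p$ does not divide every term, and (ii) follows from \eqref{zeros}. As no prime in $\mathcal P_0$ divides every term either, we also get $\gcd(u_1(t),u_2(t))=1$. Finally, $y_s$ and $2y_{s+1}-y_s$ are nonzero linear forms in $(y_0,y_1)$ modulo $p$, and the vectors $(a,b+At)$ span $(\mathbb Z/p\mathbb Z)^2$ as $t$ varies. Each of the two factors of $u_{2s}(t)$ is therefore a nonzero polynomial in $t$ modulo $p$ of degree at most $1$. Since $p\ge3$, condition (iii) holds with $\kappa=2$.

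Both $u_1(t)$ and $u_2(t)$ are $O(t^2)$. We obtain Theorem~\ref{thmfib} from Lemma~\ref{lemmain} by taking $T$ to be a small constant times $x^{1/2}$.

\subsection{Covering sets of arbitrary size.}

Theorem~\ref{thmcond} rests on a version of B.~Hough's minimum modulus theorem \cite{hough} in which moduli may be repeated. The proof is an application of the distortion method of P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba \cite{BBMST}. The case of bounded multiplicity was treated by J.~Klein, D.~Koukoulopoulos and S.~Lemieux \cite{KKL}. Write $H(m)=\exp\big(\tfrac12\sqrt{\log m}\,\big)$.

\begin{lemma}\label{lemhough}
For each $C>0$, there is an $M_0\ge1$ such that the integers cannot be covered by finitely many congruences with moduli greater than $M_0$ if each modulus $m$ is used at most $C\,H(m)$ times.
\end{lemma}

\begin{proof}
Suppose we have such a covering, and let $L$ be the least common multiple of its moduli. We choose a random residue modulo $L$ by selecting its components modulo the prime powers exactly dividing $L$, in increasing order of the primes. On reaching the prime $\ell$, call a value of the new component \textit{bad} if, together with the earlier components, it satisfies one of the congruences whose modulus has largest prime factor $\ell$. Let $\alpha_\ell$ be the proportion of values that are bad. If $\alpha_\ell\le1/2$, we choose uniformly among the values that are not bad. Otherwise, we choose uniformly among all values.

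At each step, every value has conditional probability at most twice the uniform one. Hence, for $d\mid L$, each residue class modulo $d$ has probability at most $2^{\omega(d)}/d$. Since the congruences cover the integers, some $\alpha_\ell$ always exceeds $1/2$, and so $1\le4\sum_\ell\mathbb E(\alpha_\ell^2)$. Write a modulus with largest prime factor $\ell$ as $\ell^ad$, where $a\ge1$ and all prime factors of $d$ are less than $\ell$. A congruence with this modulus contributes at most $\ell^{-a}$ to $\alpha_\ell$, and it contributes only if it is satisfied modulo $d$. Therefore,
\begin{equation}\label{tail}
1\le4C^2\sum_\ell\ \sum_{\ell^ad,\ \ell^{a'}d'>M_0}\frac{H(\ell^ad)\,H(\ell^{a'}d')}{\ell^{a+a'}}\cdot\frac{2^{\omega([d,d'])}}{[d,d']},
\end{equation}
where $[d,d']$ denotes the least common multiple.

It suffices to show that the series in \eqref{tail}, taken over all primes $\ell$ and without the condition involving $M_0$, converges, for then \eqref{tail} fails when $M_0$ is large. Put $\theta=1/(4\log\ell)$. The inequality between the arithmetic and geometric means gives $H(m)\le\ell^{1/4}m^\theta$. Also, $q^\theta<4/3$ for every prime $q\le\ell$. The terms belonging to $\ell$ thus have sum at most
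\[
\ell^{1/2}\bigg(\sum_{a\ge1}\Big(\frac{4}{3\ell}\Big)^a\bigg)^2\prod_{q<\ell}\bigg(1+2\sum_{j\ge1}(2j+1)\Big(\frac{16}{9q}\Big)^j\bigg)\ll\frac{(\log 2\ell)^{O(1)}}{\ell^{3/2}},
\]
and the series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcond}]
By hypothesis, there is a $C$ such that $N(m)+N(2m)+N(4m)\le C\,H(m)$ for all $m$. Let $M_0$ be given by Lemma~\ref{lemhough}.

Let $D$ be the product of the odd primes $p$ with $e(p)\le M_0$. In Subsection~\ref{subpol}, take $\mathcal Q$ to consist of primes greater than $M_0$, with $\eta$ so small that $\lambda D/\varphi(D)\le1/2$. Then $\gcd(A,D)=1$, and we can choose $b\in\mathbb Z^+$ with $D\mid(1+Ab)$. Consider $n=1+At$ with $t\equiv b\pmod D$. No prime factor of $2D$ divides any $n-2^k$, so Lemma~\ref{lemhough} shows that $n-2^k$ has no covering set. In Lemma~\ref{lemmean} with $m=D$, we have $W(b)=D/\varphi(D)$. Hence, the mean value of $r(n)$ over these $n$ is at most $1/2$, and asymptotically at least half of them lie in $\mathcal U$. This proves the first assertion.

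For the second, we use the notation of Subsection~\ref{subsierp}. There are infinitely many $t$ for which $b+At$ is divisible by every prime $p\nmid A$ with $e(p)\le4M_0$. For such a $t$, a prime $p$ dividing $u_{4j+2}(t)$ for some $j\ge0$ has $e(p)>4M_0$. The corresponding $j$ lie in one residue class modulo $e(p)/\gcd(e(p),4)$, and this modulus exceeds $M_0$. A given modulus $m$ arises in this way from at most $N(m)+N(2m)+N(4m)$ primes. By Lemma~\ref{lemhough}, finitely many of these classes cannot contain every $j\ge0$. So, for the Sierpi\'nski number $n=(b+At)^4$, the sequence $n\cdot2^k+1$ has no covering set.
\end{proof}

\end{document}
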